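\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{cor}{Corollary}[section]

\def\A{{\mathcal{A}}}
\def\E{{\mathcal{E}}}
\def\C{{\mathbb{C}}}
\def\Z{{\mathbb{Z}}}
\def\la{{\langle}}
\def\ra{{\rangle}}
\def\ph{{\varphi}}

\title{Finite-dimensional Fomin-Kirillov algebras of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We determine all graphs whose edges generate a finite-dimensional subalgebra of the
Fomin-Kirillov algebra. The connected ones with at least six vertices form four infinite
series and seven exceptional graphs. In particular, the algebra of a tree is
finite-dimensional exactly when the tree is a Dynkin diagram or $\tilde{D}_4,$ so the
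conjectures of Blasiak, Liu and M\'esz\'aros on $\tilde{E}_6$ and $\tilde{E}_7$ are false.
The proof uses an integral representation of a deformed Fomin-Kirillov algebra, and an
operation on graphs which removes a vertex and preserves finite-dimensionality.
\end{abstract}

\section*{Introduction}
The quadratic algebra $\E_n$ was introduced by Fomin and Kirillov \cite{FK} in their study
of Schubert calculus. It is the $\C$-algebra with generators $[ij]=-[ji],$ where $i\not=j$
run over a set of $n$ indices, and relations
\[ [ij]^2=0, \qquad [ij][kl]=[kl][ij], \qquad [ij][jk]+[jk][ki]+[ki][ij]=0 \]
for distinct $i,j,k,l.$ It is finite-dimensional for $n\leq 5.$ Andruskiewitsch, Angiono,
Heckenberger, Lentner, Reiher and Vendramin \cite{AAH} have recently proved, by reduction
to characteristic three, that $\E_n$ and its Nichols quotient are infinite-dimensional for
$n\geq 6.$ Zhang \cite{Zh} proved the statement on $\E_n$ independently, by finding with a
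computer a primitive element of degree $14$ in $\E_6.$

For a finite simple graph $G$ on $n$ vertices, let $\E_G\subset \E_n$ be the subalgebra
generated by the $[ij]$ with $ij$ an edge of $G.$ We say that $G$ is of {\it finite type}
if $\dim \E_G<\infty.$ This property passes to subgraphs, and it holds for $G$ if and only
if it holds for each connected component. Blasiak, Liu and M\'esz\'aros \cite{BLM} found
that the algebras $\E_G$ behave much like nil-Coxeter algebras, and took up the problem of
deciding which graphs are of finite type. They proved that the simply-laced Dynkin diagrams
and the cycles are. They conjectured polynomial Hilbert series for the affine diagrams
$\tilde{D}_m,$ $\tilde{E}_6$ and $\tilde{E}_7,$ and they proposed an answer for graphs on six
vertices. In the other direction, the results of \cite{AAH} and \cite{Zh}, together with the
tensor product decompositions in \cite{FP} and \cite{BLM}, exclude the graphs which contain
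$K_{1,5},$ $K_{2,4}$ or $K_{3,3}.$ A basic difficulty is that no presentation of $\E_G$ is
known in general.

In this paper we solve the problem for all graphs. Denote by $T(a,b)$ a triangle with tails
(pendant paths) of $a$ and $b$ edges at two different vertices. Denote by $Q(a)$ a square with
one tail of $a$ edges, and by $Q^+(a)$ the graph $Q(a)$ together with the diagonal which does
not meet the tail. Our main result, Theorem 4.1, says that the connected graphs of finite type
with $n\geq 6$ vertices are
\[ A_n, \quad D_n, \quad T(0,n-3), \quad \textrm{the cycle } C_n, \]
\[ E_6, \quad E_7, \quad E_8, \quad T(1,2), \quad T(1,3), \quad Q(2), \quad Q^+(2). \]
We take two facts from the literature.
\begin{itemize}
\item[(F1)] $\dim \E_5=8294400=2^{12}3^45^2$ (see \cite{FK} and \cite[Section 2.1]{BLM}).
\item[(F2)] The diagrams $A_n,$ $D_n,$ $E_6,$ $E_7,$ $E_8$ and the cycles are of finite type
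\cite[Sections 6 and 7]{BLM}.
\end{itemize}
The rest of the proof can be checked by hand, and it does not use \cite{AAH} or \cite{Zh}.

Our tool is the deformation of $\E_n$ in which $[ij]^2$ is a nonzero constant. It is a special
case of the multiparameter deformation in \cite[Section 15]{FK}; see also \cite{HV}.
In Section 1 we construct a representation of the deformed algebra $\E_6$ by integer matrices
whose size is prime to $7.$

In Section 2 we show that, on the words in the edges of a graph of finite type, the normalized
character of this representation satisfies a recursion similar to Wick's formula. For six
particular graphs the recursion gives a value with $7$ in the denominator, which is
impossible. The words which give these values have length $14,$ the degree of the element
found in \cite{Zh}.

In Section 3 we use the invertibility of the deformed generators to pass from a graph of
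finite type to another one with one vertex fewer. In Section 4 we deduce the classification.

\section{Representations of the deformed algebra}
We use the indices $0,\ldots,n-1$ for $\E_n,$ and $1,\ldots,n-1$ for $\E_{n-1}$ when both
algebras occur. The letters $e,f$ stand for ordered pairs of distinct indices. For $e=ij,$
let $s_e$ be the transposition of $i$ and $j.$ Put $\la e,f\ra=1$ if $f=ij,$ $\la e,f\ra=-1$ if
$f=ji,$ and $\la e,f\ra=0$ otherwise.
\begin{dfn}{\rm
For $\alpha\in\C,$ the algebra $\E_n(\alpha)$ is defined like $\E_n,$ with the relation
$[ij]^2=0$ replaced by $[ij]^2=\alpha.$ We write $\A_n=\E_n(1).$ A family of operators $(y_e)$
is an {\it $\alpha$-family} if $[e]\mapsto y_e$ is a representation of $\E_n(\alpha).$}
\end{dfn}
The group $S_n$ acts on $\E_n(\alpha)$ by permuting the indices. The algebra is also
$S_n$-graded, the degree of a word $w=[e_1]\cdots[e_d]$ being $\pi(w)=s_{e_1}\cdots s_{e_d}.$
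We denote by $L_e$ the left multiplication by $[e].$
\begin{lem}
Let $(y_e)$ be an $\alpha$-family and $(z_e)$ a $\beta$-family on the same space. If
\[ z_ey_f=y_{s_e(f)}z_e+\gamma\la e,f\ra \]
for all $e,f,$ then $(y_e+z_e)$ is an $(\alpha+\beta+\gamma)$-family.
\end{lem}
{\it Proof.} We have $z_ey_e+y_ez_e=\gamma,$ and $z_e$ commutes with $y_f$ when $e$ and $f$ are
disjoint. The mixed terms in the three-term relation are $z_{ij}y_{jk}+y_{ki}z_{ij}=0$ and its
two cyclic shifts.
\medskip

Suppose that $S_n$ acts on an $\E_n(\alpha)$-module $U$ in such a way that
$g[e]g^{-1}=[g(e)],$ and let $P$ be an $\E_n(\beta)$-module. Since
$s_{ij}s_{jk}=s_{jk}s_{ki}=s_{ki}s_{ij},$ the operators $s_e\otimes[e]$ on $U\otimes P$ form a
$\beta$-family. By Lemma 1.1,
\begin{equation}
[e]\mapsto [e]\otimes 1+s_e\otimes [e]
\end{equation}
makes $U\otimes P$ an $\E_n(\alpha+\beta)$-module. For $\alpha=\beta=0$ this is the coproduct
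of \cite{FP} and \cite{MS}.

We also need the twisted derivations $\Delta_e$ of \cite{FK}. They are defined on the free
algebra by
\[ \Delta_e([f])=\la e,f\ra, \qquad \Delta_e(uv)=\Delta_e(u)v+s_e(u)\Delta_e(v), \]
and they satisfy $g\Delta_eg^{-1}=\Delta_{g(e)}.$ They form a $0$-family, because each defining
relation of $\E_n,$ evaluated at the $\Delta_e,$ is a twisted derivation which kills the
generators. They annihilate the defining relations of $\E_n(\alpha),$ so they act on this
algebra, and
\begin{equation}
\Delta_eL_f=L_{s_e(f)}\Delta_e+\la e,f\ra .
\end{equation}
The following flatness property is well known.
\begin{lem}
The algebra $\A_n$ is nonzero, $\dim\A_5=\dim\E_5,$ and the words span a lattice in $\A_5.$
\end{lem}
{\it Proof.} By (2) and Lemma 1.1, the operators $L_e+\Delta_e$ make $\E_n$ an $\A_n$-module.
The map $\A_n\rightarrow\E_n,$ $u\mapsto u\cdot 1,$ sends a word to the same word plus an integer
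combination of shorter words. So it maps the span of the words of length at most $d$ in $\A_n$
onto the corresponding span in $\E_n.$ The first span has dimension at most that of the second,
since the associated graded algebra of $\A_n$ is a quotient of $\E_n.$ Hence the map is
bijective. It is defined over $\mathbb{Q},$ and only finitely many words are nonzero in $\E_5$
by (F1). This gives the last assertion.

\begin{prop}
The algebra $\A_6$ has a representation $M$ by integer matrices of size $6\cdot 8294400^2.$
\end{prop}
{\it Proof.} In this proof $i,j,k,l$ are distinct elements of $\{1,\ldots,5\}.$
On $N=\A_5\otimes\A_5$ consider the operators
\[ y_e=L_e\otimes 1, \qquad \sigma_e=\Delta_e\otimes 1+s_e\otimes L_e, \qquad x_e=y_e-\sigma_e . \]
The first two are $1$-families, by (1), and (2) gives
\begin{equation}
\sigma_ey_f=y_{s_e(f)}\sigma_e+\la e,f\ra .
\end{equation}
By Lemma 1.1 with $z_e=-\sigma_e$ and $\gamma=-1,$ the $x_e$ also form a $1$-family. Any two of
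these operators with disjoint pairs of indices commute.

Let $M=N\oplus\cdots\oplus N$ have six summands, numbered from $0$ to $5.$ Write $(v)_k$ for the
copy of $v\in N$ in the $k$-th summand. Define $[0i]=-[i0]$ and $[ij]$ on $M$ by
\[ [0i](v)_0=(v)_i, \qquad [0i](v)_i=(v)_0, \qquad [0i](v)_k=(y_{ki}v)_k, \]
\[ [ij](v)_i=-(\sigma_{ij}v)_j, \qquad [ij](v)_j=-(\sigma_{ij}v)_i, \]
\[ [ij](v)_0=(x_{ij}v)_0, \qquad [ij](v)_k=(x_{ij}v)_k . \]
Clearly $[ji]=-[ij],$ all squares are equal to $1,$ and $[ij]$ commutes with $[kl].$
The relation $[0i][jl]=[jl][0i]$ is clear on the summands other than $j$ and $l.$ On the
summand $j$ it reads $y_{li}\sigma_{jl}=\sigma_{jl}y_{ji},$ which is (3), and the summand $l$ is
symmetric.

The element $[0i][ij]+[ij][j0]+[j0][0i]$ acts as follows:
\begin{align*}
(v)_0 &\mapsto ((x_{ij}+\sigma_{ij}-y_{ij})v)_i, \\
(v)_i &\mapsto ((y_{ij}\sigma_{ij}+\sigma_{ij}y_{ij}-1)v)_j, \\
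(v)_j &\mapsto ((-\sigma_{ij}-x_{ij}+y_{ij})v)_0, \\
(v)_k &\mapsto ((y_{ki}x_{ij}+x_{ij}y_{jk}+y_{jk}y_{ki})v)_k .
\end{align*}
All four expressions vanish by (3) and the three-term relation for $y.$

Finally, $[ij][jl]+[jl][li]+[li][ij]$ vanishes on the summands other than $i,j,l$ by the
three-term relation for $x.$ It sends $(v)_i$ to
\[ ((-\sigma_{ij}x_{jl}+\sigma_{jl}\sigma_{li}-x_{li}\sigma_{ij})v)_j, \]
which vanishes by (3) and the three-term relation for $\sigma.$ The summands $j$ and $l$ follow
by cyclic symmetry.

The lattice of Lemma 1.2 is stable under $L_e,$ $\Delta_e$ and $s_e,$ so $M$ has a stable lattice.

\section{Characters and six forbidden graphs}
In this section $n=6.$ A word $w$ is {\it closed} if $\pi(w)=1.$ It is a {\it $G$-word} if all
of its letters are edges of $G.$ For a nonzero finite-dimensional $\E_6(\beta)$-module $P$ and a
closed word $w,$ put
\[ \psi_P(w)=\frac{{\rm tr}(w\,|\,P)}{\dim P} . \]
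Let $U=\C S_6\otimes M,$ with $S_6$ acting by left multiplication and
$[e](g\otimes v)=g\otimes[g^{-1}(e)]v.$ Then $g[e]g^{-1}=[g(e)]$ on $U.$ We write $\ph=\psi_U.$
This function respects the relations of $\A_6.$ It is invariant under cyclic rotation of a word
and under permutation of the indices. By Proposition 1.1 and (F1),
\begin{equation}
\ph(w)\in\Z[1/30] \quad \textrm{for every closed word } w.
\end{equation}

The {\it labels} of a word $w=[e_1]\cdots[e_d]$ are the ordered pairs
\[ b_k=s_{e_1}\cdots s_{e_{k-1}}(e_k), \qquad 1\leq k\leq d. \]
To compute them, put token $i$ on vertex $i$ and read $w$ from left to right. The label of a
letter $[ij]$ is the pair of tokens lying on $i$ and $j,$ and the letter then exchanges these
two tokens. For $J\subset\{1,\ldots,d\},$ let $w_J$ be the word $w$ with the letters in
positions $J$ deleted.
\begin{prop}
Let $G$ be a graph of finite type on $\{0,\ldots,5\}.$ For every closed $G$-word $w$ of length
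$d,$ one has
\begin{equation}
\frac{d}{2}\,\ph(w)=\sum_{i<j}-\la b_i,b_j\ra\,\ph(w_{\{i,j\}}),
\end{equation}
where the sum is over the pairs with $\la b_i,b_j\ra\not=0.$ For these pairs $w_{\{i,j\}}$ is
closed.
\end{prop}
{\it Proof.} Let $U_{\alpha}$ be the $\E_6(\alpha)$-module obtained from $U$ by multiplying the
generators by $\sqrt{\alpha}.$ Let $P$ be a nonzero finite-dimensional $\E_6(\beta)$-module.
By (1), the word $w$ acts on $U_{\alpha}\otimes P$ as
\[ \sum_J w^J\pi(w_J)\otimes w_J . \]
Here $w^J$ is the ordered product of the letters $[g_j(e_j)],$ $j\in J,$ where $g_j$ is the
ordered product of the $s_{e_i}$ with $i<j$ and $i\not\in J.$ The operator $w^J\pi(w_J)$ has
trace zero on $U_{\alpha}$ unless $w_J$ is closed. In that case $w^J$ is closed too, since
$\pi(w)=\pi(w^J)\pi(w_J).$ Hence
\begin{equation}
\psi_{U_{\alpha}\otimes P}(w)=\sum_{J:\ w_J\ {\rm closed}}\alpha^{\#J/2}\,\ph(w^J)\,\psi_P(w_J).
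\end{equation}

Take $\alpha=-\beta.$ Then $U_{\alpha}\otimes P$ is an $\E_6$-module. Since $\E_G$ is graded and
finite-dimensional, every nonempty $G$-word acts nilpotently on it. So the left-hand side of (6)
is zero for $d>0.$ The term $J=\emptyset$ on the right is $\psi_P(w),$ and the other terms involve
$\psi_P$ only on shorter $G$-words. By induction on $d,$ the value $\psi_P(w)$ depends only on
$\beta$ and $w,$ and not on $P.$

Apply this to the two $\E_6(1+\alpha)$-modules $U_{1+\alpha}$ and $U_{\alpha}\otimes U.$ We get
\[ (1+\alpha)^{d/2}\ph(w)=\sum_{J:\ w_J\ {\rm closed}}\alpha^{\#J/2}\,\ph(w^J)\,\ph(w_J) \]
for all $\alpha.$ For $J=\{i<j\}$ we have $w^J=[b_i][s_{b_i}(b_j)].$ This word is closed exactly
when $\la b_i,b_j\ra\not=0,$ and then it equals $-\la b_i,b_j\ra$ in $\A_6.$ Comparing the
coefficients of $\alpha$ gives (5).
\medskip

Thus in (5) two opposite labels contribute with a plus sign, and two equal labels with a minus
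sign. To simplify the shorter words we use $[e]^2=1,$ the commutation relations, the invariance
properties of $\ph,$ and the braid relation
\begin{equation}
[ij][jk][ij]=[jk][ij][jk] .
\end{equation}
To obtain (7), multiply the three-term relation by $[ij]$ on the right, multiply it by $[jk]$ on
the left, and subtract.
\begin{lem}
Let $G$ be of finite type, and put $\kappa=[01][02][01]$ and
\[ u_1=(\kappa[03])^2, \quad u_2=\kappa[03][04]\kappa[04][03], \quad u_3=(\kappa[03][04][03])^2 . \]
If $G$ has a vertex of degree at least $3,$ then $\ph(u_1)=1/2.$ If $G$ has a vertex of degree at
least $4,$ then also $\ph(u_2)=2/5$ and $\ph(u_3)=3/5.$
\end{lem}
{\it Proof.} After renumbering $G,$ we may assume that the words concerned are $G$-words.
Their labels are
\begin{align*}
u_1 &: \ 01,12,20,03,32,21,13,30, \\
u_2 &: \ 01,12,20,03,34,42,21,14,43,30, \\
u_3 &: \ 01,12,20,03,34,40,02,21,10,04,43,30.
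\end{align*}
Note that $\kappa^2=1,$ and that $\kappa$ becomes $1$ when its middle letter is deleted.
For $u_1,$ the pairs $12$ and $03$ give $4\ph(u_1)=1+1.$ For $u_2,$ the pairs $12,03,34$ give
$5\ph(u_2)=1+2\ph(u_1).$ For $u_3,$ the pairs $12$ and $34$ give $1$ each. The other four pairs give
$u_2,$ up to rotation and renumbering. So $6\ph(u_3)=2+4\ph(u_2).$
\medskip

Suppose next that $G$ contains the cycle with edges $t_i=[i,i+1],$ $i\in\Z/l,$ where $l=4$ or $5.$
By (7), the $t_i$ satisfy the Coxeter relations of the affine symmetric group. A closed word in
the $t_i$ represents a translation $\lambda\in\Z^l,$ where $\lambda_a$ is the winding number of
token $a$ around the cycle. Conjugation permutes the entries of $\lambda,$ so the value of $\ph$
does not depend on their order. Denote this value by $c_j$ when $j$ entries are $1,$ $j$ entries
are $-1,$ and the others are $0.$
\begin{lem}
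If $G$ is of finite type, then
\[ c_1=-\frac{1}{l-1}, \qquad c_2=\frac{2}{(l-1)(l-2)} . \]
\end{lem}
{\it Proof.} In a reduced word for $\lambda,$ the tokens $a$ and $b$ are exchanged
$|\lambda_a-\lambda_b|$ times, always with the same label. So the word has length $2j(l-j).$
It has $j^2$ pairs of equal labels, one for each choice of $a,b$ with $\lambda_a=1$ and
$\lambda_b=-1,$ and no opposite labels. Deleting such a pair exchanges the paths of $a$ and $b$
between their two meetings. On this interval $a$ gains one full turn on $b,$ so both winding
numbers become $0.$ Hence (5) gives $j(l-j)c_j=-j^2c_{j-1},$ and $c_0=1.$

\begin{thm}
None of the graphs with the following sets of edges is of finite type: {\rm
\[ \begin{array}{lll}
\Gamma_1: & 01,02,03,34,35 & \textrm{(the diagram $\tilde{D}_5$),} \\
\Gamma_2: & 01,02,03,04,05 & \textrm{(the star $K_{1,5}$),} \\
\Gamma_3: & 01,02,03,04,45 & \textrm{($K_{1,4}$ with one leg extended),} \\
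\Gamma_4: & 01,12,20,03,14,25 & \textrm{(a triangle with three pendant edges),} \\
\Gamma_5: & 01,12,23,30,04,25 & \textrm{(a square with two opposite pendant edges),} \\
\Gamma_6: & 01,12,23,34,40,05 & \textrm{(a pentagon with a pendant edge).}
\end{array} \] }
\end{thm}
{\it Proof.} Assume that $\Gamma_r$ is of finite type. We give a closed $\Gamma_r$-word $w_r$ of
length $14$ such that $\ph(w_r)$ has $7$ in its denominator. This contradicts (4).
\medskip \\
(i) Let $w_1=(\kappa[34][35][34][03])^2.$ Its labels are
\[ 01,12,20,34,45,53,03,32,21,13,05,54,40,30. \]
The pairs $12,45,03$ give $7\ph(w_1)=2\ph(u_1)+1=2.$
\medskip \\
(ii) Let $w_2=(\kappa[03][04][03][05])^2.$ Its labels are
\[ 01,12,20,03,34,40,05,52,21,15,54,43,35,50. \]
The pairs $12,34,05$ give $7\ph(w_2)=2\ph(u_1)+\ph(u_3)=8/5.$
\medskip \\
(iii) Let $w_3=(\kappa[04][03][45][04])^2.$ Its labels are
\[ 01,12,20,04,43,05,35,52,21,15,53,34,50,40. \]
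The pair $12$ gives $1,$ and the pair $05$ gives $\ph(u_3).$ The pairs $04$ and $35$ give $\ph(u_2)$
each, because the two letters $[45]$ then cancel. The pair $43$ leaves $(\kappa[04][45][04])^2,$
which is conjugate to $(\kappa[04])^2$ by (7). Hence
\[ 7\ph(w_3)=1+\ph(u_3)+2\ph(u_2)+\ph(u_1)=29/10 . \]
(iv) Put $a=[01],$ $b=[12],$ $c=[20]$ and $\omega=abcb.$ We have $ab+bc+ca=0$ and $ba+cb+ac=0.$
Multiplying out $(ab+bc)(ba+cb)=ca\cdot ac=1$ gives $\omega+\omega^{-1}=-1.$ Therefore
$bcac=-\omega^{-1}-1=\omega,$ so $\omega$ is invariant under rotation of the triangle.
Also $abc=-b-cac=cba,$ so $(abc)^2=1.$

The labels of $\omega$ are $01,02,01,21,$ and deleting the equal pair turns $\omega$ into $1.$
Thus $\ph(\omega)=-1/2$ and $\ph(\omega^2)=-1-\ph(\omega)=-1/2.$ The word $(abc[03])^2$ has labels
$01,02,01,03,32,31,32,30,$ so that
\[ 4\ph((abc[03])^2)=-2\ph(\omega)+1=2 . \]
Let $\nu_j=\ph((\omega p_j)^2),$ where $p_j$ is a product of $j$ of the three letters
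$[03],[14],[25].$ By the rotation invariance of $\omega,$ the choice of letters does not matter.
Taking the first $j$ letters, we get the labels
\begin{align*}
j=1 &: \ 01,02,01,21,03,31,32,31,21,30, \\
j=2 &: \ 01,02,01,21,03,14,34,32,34,24,30,41, \\
j=3 &: \ 01,02,01,21,03,14,25,34,35,34,54,30,41,52.
\end{align*}
Hence, with $w_4=(\omega p_3)^2,$
\begin{align*}
5\nu_1 &= -2\ph(\omega)+\ph(\omega^2)-\ph((abc[03])^2)=0, \\
6\nu_2 &= -2\ph(\omega)+2\nu_1=1, \\
7\ph(w_4) &= -2\ph(\omega)+3\nu_2=3/2 .
\end{align*}
(v) Here $l=4,$ $c_1=-1/3$ and $c_2=1/3.$ Put $p=[25],$ $q=[04]$ and
\[ h=t_0t_3t_0, \qquad h'=t_2t_1t_2, \qquad m=t_1ht_2, \qquad m'=t_3h't_0 . \]
The permutation $(02)(13)(45)$ exchanges $p$ with $q,$ $h$ with $h',$ and $m$ with $m'.$
The letter $p$ commutes with $h,$ and $q$ commutes with $t_1$ and $t_2.$
Let $w_5=mpq\,m'pq.$ We need the labels
\begin{align*}
hqm'q &: \ 01,31,30,04,14,24,34,32,14,40, \\
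mqm'q &: \ 12,02,32,30,12,04,14,24,34,32,14,40, \\
w_5 &: \ 12,02,32,30,12,25,04,14,54,34,35,14,52,40.
\end{align*}
The winding numbers show that $\ph$ takes the value $c_1$ on $hm',$ $hh',$ $mh'$ and
$t_1t_2t_3t_2t_1t_0,$ and the value $c_2$ on $mm'.$ Therefore
\begin{align*}
5\ph(hqm'q) &= \ph(hm')-\ph(hh')=0, \\
6\ph(mqm'q) &= \ph(mm')-\ph(hqm'q)-\ph(mh')-\ph(t_1t_2t_3t_2t_1t_0)=1, \\
7\ph(w_5) &= 2\ph(mqm'q)-2\ph(hqm'q)=1/3 .
\end{align*}
The terms in the second line come from the pairs $04,12,14,32,$ in this order.
\medskip \\
(vi) Here $l=5,$ $c_1=-1/4$ and $c_2=1/6.$ Put $q=[05]$ and $h=t_0t_4t_0,$ and let
\[ v=hq\,t_2t_3\,hq\,t_2t_1, \qquad w_6=(hq\,t_2t_1t_3)^2 . \]
Their labels are
\begin{align*}
v &: \ 01,41,40,05,23,21,54,24,25,50,31,21, \\
w_6 &: \ 01,41,40,05,23,43,21,53,23,25,50,41,21,43.
\end{align*}
For $v,$ the pairs $05$ and $21$ give
\[ 6\ph(v)=\ph(ht_2t_3ht_2t_1)-\ph((hq)^2)=c_1-\ph(u_1)=-3/4 . \]
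For $w_6,$ the pair $05$ leaves $(ht_2t_1t_3)^2,$ with value $c_2.$ Each of the pairs $41$ and $23$
leaves $ht_1t_3t_2t_1t_3$ after rotation and cancellation, with value $c_1.$ Each of the pairs $43$
and $21$ leaves a rotation of $v.$ Hence
\[ 7\ph(w_6)=c_2-2c_1-2\ph(v)=11/12 . \]

\section{Removal of a vertex}
Let $G$ be a connected graph on $\{0,\ldots,n-1\}.$ Put token $a$ on each vertex $a\not=0,$ and
leave the vertex $0$ empty. A move slides a token along an edge into the empty vertex. This is
the puzzle studied by Wilson \cite{Wi}.
\begin{dfn}{\rm
The graph $G'$ has the tokens $1,\ldots,n-1$ as its vertices. Two tokens are adjacent in $G'$ if
some sequence of moves brings them to adjacent vertices of $G.$}
\end{dfn}
Let $\A_G$ be the subalgebra of $\A_n$ generated by the edges of $G.$
\begin{lem}
If $G$ is of finite type, then $\A_G$ is finite-dimensional.
\end{lem}
{\it Proof.} Let $0\not=u\in\A_G.$ Write $u$ as a combination of words of length at most $d$ in all
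the generators of $\A_n,$ with $d$ minimal. By minimality, the part of length $d$ has a nonzero
image $\bar{u}$ in $\E_n.$ Let $\A_n$ act on $\A_n\otimes\E_n$ by (1). The component of
$u(1\otimes 1)$ of degree $d$ in the second factor is $1\otimes\bar{u}.$ On the other hand,
$u(1\otimes 1)$ lies in $\A_n\otimes\E_G$ because $u\in\A_G.$ So $\bar{u}\in\E_G,$ and $d$ is at most
the top degree of $\E_G.$
\begin{thm}
If $G$ is of finite type, then so is $G'.$
\end{thm}
{\it Proof.} Regard $\E_{n-1}$ as an $\E_n$-module on which the generators $[0a]$ act by zero and
the others by left multiplication. On $\A_n\otimes\E_{n-1}$ define
\begin{equation}
[e](u\otimes v)=[e]u\otimes v+u\otimes[g^{-1}(e)]v,
\end{equation}
where $u$ is homogeneous of degree $g\in S_n.$ The first term is a $1$-family $z_e,$ the second is a
$0$-family $y_e,$ and $z_ey_f=y_{s_e(f)}z_e.$ So (8) is a representation of $\A_n$ by Lemma 1.1.
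The second term vanishes whenever $g(0)$ is an endpoint of $e.$

Let $ab$ be an edge of $G'.$ Choose a walk $0=i_0,i_1,\ldots,i_r$ of the empty vertex which makes
the tokens $a$ and $b$ adjacent. Put $h=[i_ri_{r-1}]\cdots[i_1i_0]$ and $\rho=\pi(h).$ The two tokens
end on $\rho(a)$ and $\rho(b),$ and $h^{-1}$ is the reversed word. Hence
\[ Y_{ab}=h^{-1}\,[\rho(a)\rho(b)]\,h \]
belongs to $\A_G.$

Let $u$ have degree $g$ with $g(0)=0,$ and apply $Y_{ab}$ to $u\otimes v$ one letter at a time.
At each step, the degree of the first factor sends $0$ to the current vertex of the walk.
The middle letter does not affect this, since it does not involve $i_r=\rho(0).$ So the second
term of (8) occurs only for the middle letter, and
\[ Y_{ab}(u\otimes v)=Y_{ab}u\otimes v+u\otimes[g^{-1}(ab)]v . \]
The degree $s_{ab}g$ of $Y_{ab}u$ again fixes $0,$ so the formula can be iterated. For edges
$e_1,\ldots,e_d$ of $G',$ the component of $Y_{e_1}\cdots Y_{e_d}(1\otimes 1)$ of degree $d$ in the
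second factor is therefore $1\otimes[e_1]\cdots[e_d].$ By Lemma 3.1, the space $\A_G(1\otimes 1)$ is
finite-dimensional. Hence $[e_1]\cdots[e_d]=0$ for all sufficiently large $d.$
\medskip

We use this theorem for two kinds of graphs. Below, $G\supset H$ means that $G$ has a subgraph
isomorphic to $H,$ not necessarily an induced one.
\medskip \\
{\bf Example 1.} Let $G$ be a tree, and assign to each token the edge leading from its initial
position toward $0.$ At any moment, a token lies at the end of its edge which is farther from the
empty vertex. So the tokens of two edges $ij$ and $jk$ are adjacent when $i$ is empty, and $G'$
contains the line graph of $G.$ In particular,
\begin{equation}
D_{n+1}'\supset T(0,n-3), \qquad E_8'\supset T(1,3),
\end{equation}
and, for $m\geq 5,$
\begin{equation}
\tilde{D}_{m+1}'\supset\tilde{D}_m, \quad \tilde{E}_6'\supset\Gamma_4, \quad
\tilde{E}_7'\supset T(2,2), \quad \tilde{E}_8'\supset T(1,4).
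\end{equation}
{\bf Example 2.} Let $G$ be a cycle of length $l$ with tails, and take $0$ on the cycle. As the
empty vertex moves around the cycle, each of the $l-1$ tokens on it visits every vertex of the
cycle. In $G'$ these tokens form a cycle of length $l-1$ (an edge if $l=3$), and each of them is
adjacent to the first token of every tail. Write $C_l^+$ for a cycle of length $l$ with one
pendant edge. Then, for $l\geq 5$ and $a\geq 0,$
\begin{equation}
T(1,a+1)'\supset Q^+(a), \quad T(2,2)'\supset\Gamma_5, \quad Q(3)'\supset\Gamma_3, \quad
(C_{l+1}^+)'\supset C_l^+ .
\end{equation}

\section{Classification}
\begin{lem}
A graph of finite type contains none of the graphs
\[ \Gamma_1,\ldots,\Gamma_6, \quad \tilde{D}_m \ (m\geq 5), \quad C_l^+ \ (l\geq 5), \]
\[ Q(3), \quad T(2,2), \quad T(1,4), \quad \tilde{E}_6, \quad \tilde{E}_7, \quad \tilde{E}_8 . \]
\end{lem}
{\it Proof.} We have $\tilde{D}_5=\Gamma_1$ and $C_5^+=\Gamma_6.$ By (10) and (11), each listed
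graph leads to some $\Gamma_r$ when we repeatedly apply $G\mapsto G'$ and pass to subgraphs.
Now use Theorems 2.1 and 3.1.
\begin{thm}
Let $G$ be a connected graph with $n$ vertices. The algebra $\E_G$ is finite-dimensional if and
only if one of the following holds: \\
{\rm (i)} $n\leq 5;$ \\
{\rm (ii)} $G$ is $A_n,$ $D_n,$ $T(0,n-3)$ or the cycle $C_n;$ \\
{\rm (iii)} $G$ is $E_6,$ $E_7,$ $E_8,$ $T(1,2),$ $T(1,3),$ $Q(2)$ or $Q^+(2).$
\end{thm}
\begin{cor}
The algebra of a tree is finite-dimensional if and only if the tree is a simply-laced Dynkin
diagram or $\tilde{D}_4.$ In particular, the conjectures of {\rm \cite{BLM}} on the Hilbert series
for $\tilde{E}_6,$ $\tilde{E}_7$ and $\tilde{D}_m,$ $m\geq 5,$ are false.
\end{cor}
\begin{cor}
Exactly eight connected graphs on six vertices are of finite type, namely $A_6,$ $D_6,$ $E_6,$
$C_6,$ $T(0,3),$ $T(1,2),$ $Q(2)$ and $Q^+(2).$
\end{cor}
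{\it Proof of Theorem 4.1.} The graphs with $n\leq 5,$ the Dynkin diagrams and the cycles are of
finite type by (F1) and (F2). By Theorem 3.1, (9) and (11), so are $T(0,n-3),$ $T(1,3)$ and
$Q^+(2).$ The last two contain $T(1,2)$ and $Q(2).$

Conversely, let $G$ be connected and of finite type, with $n\geq 6.$ We use Lemma 4.1 throughout.
A vertex with four neighbors, together with a sixth vertex adjacent to one of these five, would
give $\Gamma_2$ or $\Gamma_3.$ So all degrees are at most $3.$

Suppose that $G$ is a tree. It has at most one vertex of degree $3,$ since it contains no
$\tilde{D}_m.$ It contains none of $\tilde{E}_6,$ $\tilde{E}_7,$ $\tilde{E}_8,$ so it is a Dynkin
diagram.

From now on, assume that $G$ contains a cycle but is not a cycle. A cycle of length $l$ with
$5\leq l<n$ would give $C_l^+.$ A cycle of length $n$ would have a chord. The chord gives a cycle of
length $n-1$ if its ends are at distance two on the cycle, and it gives $\Gamma_1$ otherwise.
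Hence every cycle in $G$ has length $3$ or $4.$

Let $Z$ be a longest cycle. If a component of $G\setminus Z$ is joined to $Z$ by exactly one edge,
then it is a tail. Indeed, let this edge meet $Z$ at $a,$ and suppose that the component has a
vertex of degree $3$ in $G.$ Take the one nearest to $a.$ The path from $a$ to this vertex, with the
two further edges at each of its ends, is a diagram $\tilde{D}_m$ with $m\geq 5.$

Suppose that $Z$ is a square $abcd.$ At most one edge leaves $Z$ at each vertex. Edges leaving at
two adjacent vertices would give $\Gamma_1$ or a cycle of length $5.$ Edges leaving at $a$ and $c$
with different ends would give $\Gamma_5.$ If they had a common end $x,$ then $x$ would be adjacent
to a sixth vertex $y,$ and the edges $ab,ad,ax,xc,xy$ would form $\Gamma_1.$ So exactly one edge
leaves $Z,$ say at $a,$ and $G\setminus Z$ is a tail. Its length is $2,$ since $n\geq 6$ and $Q(3)$ is
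excluded. The only possible diagonal is $bd.$ Thus $G$ is $Q(2)$ or $Q^+(2).$

Suppose finally that $Z$ is a triangle. Two edges from $Z$ to the same component of $G\setminus Z$
would give a longer cycle. So $G$ is a triangle with at most one tail at each vertex. Since
$\Gamma_4$ is excluded, $G=T(a,b)$ with $a\leq b$ and $a+b=n-3.$ Since $T(2,2)$ and $T(1,4)$ are
excluded, $G$ is $T(0,n-3),$ $T(1,2)$ or $T(1,3).$
\begin{rem}{\rm
Theorem 4.1 concerns the subalgebras of the quadratic algebra $\E_n,$ as defined in \cite{BLM}.
By \cite{Zh}, the algebra $\E_n$ differs from its Nichols quotient for $n\geq 6.$ The
$\E_6$-modules in the proof of Proposition 2.1 need not factor through this quotient, so our
argument does not decide when the image of $\E_G$ in it is finite-dimensional.}
\end{rem}

\end{document}
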